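\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\T}{\mathcal{T}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\Vh}{V_{\mathrm{h}}}

\begin{document}

\title{Fermionic shock waves -- separating dispersion from heat in unresolved images}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The oscillations that would identify a dispersive shock in a unitary Fermi gas (UFG) lie below the imaging resolution. Existing indirect tests rest on formal shock fitting or on simulation, require special initial data, and neglect heating. A criterion free of these restrictions is proved here for one-dimensional flow. Density images determine the energy $D$ missing from the resolved flow and the excess stress $R$ that it exerts. Viscous shocks have $R=0$, or $R=2D/5$ if their heat is retained, whereas every small dispersion limit obeys $14D/15\le R\le 2D$. A version with explicit error bounds holds at finite dispersion and resolution. For streams colliding at any speed, the dispersive front outruns the isentropic viscous shock by an explicit margin. If it encloses a monotone bulge, it also outruns the heated shock, and the mean compression is less than $13/5$.
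\end{abstract}

\maketitle

Ultracold atomic gases allow a superfluid flow to be followed through wave breaking, beyond which the outcome depends on small terms omitted from ideal hydrodynamics. Viscosity produces a thin front, the viscous shock wave (VSW). Dispersion produces a widening wavetrain, the dispersive shock wave (DSW). The steep fronts seen when two clouds of unitary Fermi gas (UFG) collide \cite{joseph} have been reproduced both with viscosity \cite{joseph} and without it \cite{bulgac,ancilotto,wen}, and the oscillations that would settle the matter are too short to image. Lowman and Hoefer \cite{lh} therefore proposed two tests for a one-dimensional (1D) gas: the speed of the shock issuing from a suitably prepared step, and the presence of a central bulge after a collision. Their DSW speeds come from El's fitting method \cite{el,hoefer}, which is formal for nonintegrable equations \cite{bmr}, and the relevant branch of their trailing edge relation ends at the density ratio $2^{5/2}$. The absence of a dispersive bulge was inferred from a simulation. Their VSW is isentropic, although an isolated cloud keeps the heat that a shock produces. Later work found that in three dimensions (3D) vortices can make a conservative superfluid imitate a VSW \cite{wen,mossman}. The rigorous descriptions of the small dispersion limit known to us either stop at breaking \cite{audiard} or require integrability \cite{ll,jlm}. Theories of generalized solutions do pass breaking, and they compare the stress of unresolved motion with its energy \cite{bfh,basaric}, but their bounds do not separate that stress from the pressure of heat.

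In this article we prove that in 1D unresolved waves exert at least $7/3$ times the stress that the same energy would exert as heat. This gives a test on density images that holds for arbitrary initial data and shock strength, with or without an axial trap, and that excludes every viscous flow containing a shock. It uses no modulation theory. We then obtain rigorous forms of both the speed test and the bulge test at all Mach numbers. Proofs are given in the Appendix.

We use the dimensionless generalized nonlinear Schr\"odinger (gNLS) equation derived in \cite{lh} for a tightly confined UFG,
\begin{equation}\label{gnls}
 i\epsilon\psi_t=-\tfrac12\epsilon^2\psi_{zz}+\tfrac52|\psi|^{4/5}\psi+\tfrac12\kappa z^2\psi .
\end{equation}
Here $\epsilon>0$ measures dispersion and $\kappa\ge0$ the axial trap. The line density is $\rho=|\psi|^2$ and the pressure is $p=\frac57\rho^{7/5}$. The internal energy per unit mass at specific volume $\tau=1/\rho$ is $e(\tau)=\frac{25}{14}\tau^{-2/5}$, so that $p=-e'(\tau)$. With
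\begin{equation}
 I=\int z^2\rho\,dz,\qquad H=\tfrac{25}{14}\int\rho^{7/5}dz ,
\end{equation}
the conserved energy is $E=\frac12\epsilon^2\int|\psi_z|^2dz+H+\frac12\kappa I$. By a solution we mean any solution for which $E$, $I$ and the mass $M=\int\rho\,dz$ are finite. Vacuum points are allowed.

There are two dissipative alternatives. The \emph{isentropic} one, used in \cite{lh}, is the Euler system with pressure $p(\rho)$, whose shocks remove energy. In the \emph{heated} one this energy stays in the gas as heat, with line density $q\ge0$. In local equilibrium, scale invariance makes the 3D pressure $2/3$ of the internal energy density. Radial force balance makes the transverse trap energy per unit length equal to the line pressure. The line pressure is therefore $2/5$ of the sum of these two energies at any temperature, and equals $p(\rho)+\frac25q$. The heated flow conserves its total energy, as \eqref{gnls} does.

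To describe what a camera records, let $m(z,t)=\int_{-\infty}^z\rho\,dz'$, and let $X(m,t)$, $0<m<M$, be the inverse function. Thus $X$ is the position of the plane that has mass $m$ on its left. A sequence of density images determines $X$, and with it the velocity $X_t$, the moment $I=\int X^2dm$ and the energy $H=\int e(X_m)\,dm$. For a history $X$ with initial energy $E$, define
\begin{align}
 D&=E-\tfrac12\int X_t^2\,dm-H-\tfrac12\kappa I,\label{D}\\
 R&=\tfrac12\ddot I+\kappa I-\int X_t^2\,dm-\tfrac25H .\label{R}
\end{align}
The first quantity is the energy missing from the resolved flow. By the virial theorem, the second is the integral over the cloud of the stress in excess of $p(\rho)$. Hence an isentropic flow has $R=0$, with $D$ the energy dissipated so far. A heated flow has $D=\int q\,dz$ and $R=\frac25D$. In both cases $D>0$ once a shock has formed.

Our main result is the corresponding statement for dispersion. \emph{Let $X^\epsilon$ be the histories of solutions of \eqref{gnls} with mass $M$ and energies tending to $E$, along a sequence $\epsilon\to0$. If $X^\epsilon\to X$ in $L^2(0,M)$ at each time in $[0,T]$, then $X$ satisfies, for almost every $t$,}
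\begin{equation}\label{gap}
 \boxed{\ \tfrac{14}{15}\,D\le R\le 2D\ }
\end{equation}
The convergence assumed is equivalent to weak convergence of the densities together with their second moments \cite{villani}. Nothing is assumed about the oscillations, which may consist of interacting DSWs, solitons or incoherent waves.

The ratio $R/D$ is the Gr\"uneisen parameter of the unresolved motion. To interpret \eqref{gap}, split $D$ into a kinetic part $D_K$, which includes the gradient energy, and a compressional part $D_H$. Then $R=2D_K+\frac25D_H$. Positivity of the two parts gives $\frac25D\le R\le2D$. This is the type of bound used in \cite{bfh,basaric}, and it admits the thermal value. The new content of \eqref{gap} is the one-sided equipartition law $D_H\le2D_K$: fine density variations cannot store energy without setting the gas in motion.

An experiment has finite $\epsilon$ and blurred images, so we also give a test that involves no limit and no derivatives of the data. Choose a smooth weight $w(t)\ge0$ with compact support in $(0,T)$. Choose also a trial flow $\tX(m,t)$, smooth for $0\le m\le M$, with $\tX_m>0$. Set
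\begin{equation}\label{T}
\begin{split}
 \T={}&\tfrac{8}{15}\iint\big[w\,e(\tX_m)+X(\partial_t^2+\kappa)(w\tX)\big]dm\,dt\\
 &+\tfrac{7}{15}\int\big[(\tfrac12\ddot w+2\kappa w)I-2Ew\big]dt .
\end{split}
\end{equation}
\emph{Let $X$ and $I$ be taken from the density of any solution of \eqref{gnls}, blurred by a normalized nonnegative kernel with zero mean and variance $\sigma^2\ge0$. Then, for every $w$ and $\tX$,}
\begin{equation}\label{test}
 \T\ge-C_1\epsilon^2-C_2\,\sigma .
\end{equation}
If $a=\min\tX_m$ and $b=\max|\tX_{mm}|$ over the support of $w$, and $\|\cdot\|$ is the norm of $L^2(0,M)$, the constants are
\begin{equation}\label{C}
\begin{split}
 C_1&=\frac{2b}{15}\Big(\frac{7bE}{25a}\Big)^{15/2}\int w\,dt,\\
 C_2&=\tfrac{8}{15}\sqrt M\int\big\|(\partial_t^2+\kappa)(w\tX)\big\|\,dt .
\end{split}
\end{equation}
Since \eqref{test} holds for all trial flows at once, $\tX$ may be fitted to the data.

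This test detects every viscous shock. For any history that is Lipschitz in $t$ with values in $L^2$ and has bounded $H$, we show that
\begin{equation}\label{inf}
 \inf_{\tX}\T\le\int w\,\big(R-\tfrac{14}{15}D\big)\,dt .
\end{equation}
The right side equals $-\frac{14}{15}\int wD\,dt$ for an isentropic flow and $-\frac{8}{15}\int wD\,dt$ for a heated one. Each viscous flow with a shock therefore violates \eqref{test}, for some fixed trial flow, once $\epsilon$ and $\sigma$ are small. Because $\T$ is continuous in $X$ and $E$, so does every history sufficiently close to it. No relation between $\sigma$ and the oscillation length is needed. In particular, the test applies to both problems of \cite{lh} when the clouds are given finite length.

We now turn to shock speeds. Set $\kappa=0$ and let two streams of unit density and length $N$ meet at $z=0$ with velocities $\pm U$. The initial wavefunction is $\exp(-iU|z|/\epsilon)$ times the indicator function of $|z|<N$, with the outer edges smoothed symmetrically over a length $\epsilon$ and the mass normalized to $2N$. By symmetry it suffices to consider $z>0$, with $m$ now counted from the center. In the frame of the incoming gas, this is a piston problem with piston speed $U$.

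The isentropic VSW is the one studied in \cite{lh}. If the density behind it is $\rho_0>1$, its speed $V$ relative to the incoming gas and the required piston speed $u_0$ are
\begin{equation}\label{vsw}
 V^2=\frac{p_0-p_1}{1-1/\rho_0},\qquad u_0=V\,(1-1/\rho_0),
\end{equation}
where $p_0=p(\rho_0)$ and $p_1=5/7$. It dissipates energy at the rate
\begin{equation}\label{Delta}
 \Delta=\tfrac12(p_0+p_1)\,u_0-V\big[e(1/\rho_0)-e(1)\big]>0 .
\end{equation}
The heated VSW is the ideal gas shock with adiabatic index $7/5$. Its speed is
\begin{equation}\label{Vh}
 \Vh(U)=\tfrac35U+\big(1+\tfrac{9}{25}U^2\big)^{1/2}.
\end{equation}

For the dispersive problem, let $X^0$ be the shock-free Euler flow of the right-hand stream in the absence of a collision. It equals $m-Ut$ for $m\le N-t$ and is a centered rarefaction near the outer edge. We say that \emph{the front is no faster than $B$} if, along a sequence $\epsilon\to0$ and on some interval $0\le t\le T_1$,
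\begin{equation}\label{front}
 \int_{Bt}^N|X^\epsilon-X^0|^2\,dm\to0 .
\end{equation}
A dilute fast halo that carries a finite second moment thus counts as a disturbance. We assume neither self-similarity nor any wave structure behind the front.

The speed test takes the following form. \emph{For every $\rho_0>1$, if the front is no faster than $V(\rho_0)$, then}
\begin{equation}\label{speed}
 U\le u_0-\frac{2\Delta}{3p_0}.
\end{equation}
At equal piston speed, the dispersive front is therefore strictly faster than the isentropic VSW. As $U\to\infty$, \eqref{speed} gives $B\ge[\frac32-o(1)]U$, whereas $V\sim U$ and $\Vh\sim\frac65U$.

The bulge test is stronger when the profile has the shape of a bulge. \emph{Suppose that the front is no faster than $B$, and that at some time in $(0,T_1)$ a limiting density is nonincreasing in $|z|$ behind it. Then}
\begin{equation}\label{bulge}
 \frac UB\le\frac{y+4y^{2/7}-5}{2y+1},\qquad y=1+\tfrac75UB .
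\end{equation}
\emph{Consequently, for every $U>0$, with $V$ the isentropic speed at $u_0=U$,}
\begin{equation}\label{order}
 V<\Vh<B,\qquad \frac{B}{B-U}<\frac{13}{5}.
\end{equation}
The ratio $B/(B-U)$ is the mean density behind the front. As $U\to\infty$ it grows without bound for the isentropic VSW and tends to $6$ for the heated VSW. The bound \eqref{bulge} tends to $2$, the value for two freely interpenetrating streams. A dispersive bulge is thus always wider and lower on average than either viscous bulge. Saturation of the compression was found earlier for the integrable cubic equation by modulation theory \cite{piston}.

The proofs combine three known tools. The first is the virial identity, familiar in the UFG \cite{thomas}. The second is the 1D interaction Morawetz identity \cite{pv,cgt}, whose quadratic expression in density, current and stress also underlies the div-curl estimates of gas dynamics \cite{diperna,serre}. The third is the convexity of the internal energy as a functional of $X$ \cite{mccann}. What we add is to weight the Morawetz identity by the specific volume of a trial flow, which turns it into an upper bound on the unresolved compressional energy. The argument extends to the pressure laws $\rho^\gamma/\gamma$ with $1<\gamma<3$, where $14/15$ becomes $2\gamma/3$ and always exceeds the thermal value $\gamma-1$. For smooth solutions, it also extends to a family of other gradient energies and to flows in which viscosity, heat and dispersion coexist.

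These results have limits. We do not claim that $14/15$ is optimal, and a formal estimate for long sound waves gives $R/D=6/5$. For weak shocks, the margins in \eqref{speed} and \eqref{bulge} are of third and second order in the jump. They do not recover the first order excess predicted for the leading edge in \cite{lh}. The test requires the whole cloud to be in view, the constant $C_1$ is crude, and detection noise has not been analyzed. One-dimensionality is also essential to the argument. In a 3D UFG, kinetic and internal energy contribute equally to the trace of the stress, so an isotropic vortex tangle would push as heat does. Within the 1D regime, however, no flow governed by \eqref{gnls} can imitate a viscous shock, whether or not that shock heats the gas.

\section{Appendix}

Here we prove \eqref{test} and \eqref{inf}, deduce \eqref{gap}, treat the colliding streams, and give the extensions. We write $\langle f,g\rangle=\int fg\,dm$.

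For initial data with $\psi,\psi_z,z\psi\in L^2$, eq.~\eqref{gnls} has a unique global solution that is continuous in time in this class. It conserves $M$ and $E$ and obeys the virial identity \cite{cazenave}
\begin{equation}\label{virial}
 \tfrac12\ddot I=2E-2\kappa I-\tfrac85H .
\end{equation}
Let $j=\epsilon\,\mathrm{Im}(\psi^*\psi_z)$. Mollifying \eqref{gnls} shows that, in the sense of distributions,
\begin{equation}\label{laws}
\begin{gathered}
 \rho_t+j_z=0,\qquad j_t+S_z=-\kappa z\rho,\\
 S=\epsilon^2|\psi_z|^2+p-\tfrac14\epsilon^2\rho_{zz}.
\end{gathered}
\end{equation}

Let $F(m,t)$ be smooth for $0\le m\le M$ and put $\theta=F_m$. Inside integrals over $z$, these functions and their partial derivatives are evaluated at $m=m(z,t)$. Since $m_z=\rho$, $m_t=-j$ and $\langle X,F\rangle=\int z\rho F\,dz$, the mass law gives
\begin{equation}\label{first}
 \frac{d}{dt}\langle X,F\rangle=\int jF\,dz+\langle X,F_t\rangle .
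\end{equation}
The bound $|j|\le\epsilon|\psi||\psi_z|$ implies $|\int jF\,dz|\le\sqrt{2E}\,\|F\|$. Hence $X$ is Lipschitz in $t$ with values in $L^2$, uniformly in $\epsilon$.

Next use $F(m(z,t),t)$ as a test function in the momentum law. It is bounded, its $z$ derivative $\theta\rho$ lies in the Sobolev space $H^1$, and its $t$ derivative is $F_t-\theta j$. It is therefore admissible after mollification and a cutoff at large $|z|$. Because $\epsilon^2\rho|\psi_z|^2=j^2+\epsilon^2\rho_z^2/4$, the terms in $j^2$ cancel, leaving
\begin{equation}
\begin{split}
 \frac{d}{dt}\int jF\,dz={}&\int jF_t\,dz-\kappa\langle X,F\rangle\\
 &+\int\theta\rho p\,dz+\epsilon^2Q[\theta],
\end{split}
\end{equation}
where
\begin{equation}\label{Q}
 Q[\theta]=\int\big(\tfrac12\theta\rho_z^2+\tfrac14\theta_m\rho^2\rho_z\big)dz .
\end{equation}
Suppose that $F$ has compact support in time. Integrating in $t$ and applying \eqref{first} to $F_t$ yields
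\begin{equation}\label{key}
 \int\langle X,F_{tt}+\kappa F\rangle\,dt=\int\Big(\int\theta\rho p\,dz+\epsilon^2Q[\theta]\Big)dt .
\end{equation}

The term $Q$ is bounded below independently of $\epsilon$. Suppose that $\theta\ge a>0$ and $|\theta_m|\le b$. Put $G=\int\rho_z^2dz$ and $L=\int\rho^{7/5}dz\le\frac{14}{25}E$. Then
\begin{equation}
 \max\rho^{17/10}\le\tfrac{17}{20}\int\rho^{7/10}|\rho_z|\,dz\le(LG)^{1/2},
\end{equation}
so that $\int\rho^4dz\le L\,(LG)^{13/17}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{Qbound}
 Q\ge\frac a2G-\frac b4(LG)^{15/17}\ge-\frac b4\Big(\frac{bL}{2a}\Big)^{15/2}.
\end{equation}
The last step holds because the middle expression is negative only if $LG<(bL/2a)^{17/2}$.

To prove \eqref{test}, take $F=w\tX$ in \eqref{key} and write $\ttau=\tX_m$. The arithmetic-geometric mean inequality $x^{2/5}\le\frac57+\frac27x^{7/5}$, with $x=\rho\ttau$, is equivalent to
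\begin{equation}\label{young}
 \tfrac52\rho^{7/5}\le\rho\,e(\ttau)+\ttau\rho\,p(\rho).
\end{equation}
Integration over $z$ gives $\frac75H\le\int e(\ttau)\,dm+\int\ttau\rho p\,dz$. By \eqref{key} and \eqref{Qbound}, the first line of \eqref{T} is therefore at least $\frac{56}{75}\int wH\,dt-C_1\epsilon^2$. By \eqref{virial}, the second line equals $-\frac{56}{75}\int wH\,dt$. This proves \eqref{test} for $\sigma=0$.

Blurring adds the constant $M\sigma^2$ to $I$, which cannot decrease $\T$. It also displaces the mass by a mean square distance $\sigma^2$. The monotone rearrangement minimizes the mean square displacement between two densities \cite{villani}, so $X$ changes by at most $\sigma\sqrt M$ in norm. This accounts for the term $C_2\sigma$.

To prove \eqref{inf}, let $\chi$ and $\zeta$ be smooth probability densities with compact supports in $(0,M)$ and $(-1,1)$. For small $\delta>0$, take $\tX$ to be
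\begin{equation}
 \delta m+\iint\chi(m')\zeta(t')X\big((1-\delta)m+\delta m',t+\delta t'\big)dm'dt' .
\end{equation}
This is a smooth trial flow. As $\delta\to0$, we have $\tX\to X$ and $\tX_t\to X_t$ in $L^2$ of $(m,t)$ on the support of $w$. The distributional derivative of a monotone function dominates its pointwise derivative, so $\tX_m$ is at least $1-\delta$ times the corresponding average of $X_m$. Since $e$ is convex and decreasing, Jensen's inequality gives
\begin{equation}
 \limsup_{\delta\to0}\iint w\,e(\tX_m)\,dm\,dt\le\int wH\,dt .
\end{equation}
One integration by parts in $t$ shows that
\begin{equation}
\begin{split}
 \int\langle X,(\partial_t^2+\kappa)&(w\tX)\rangle dt\\
 &\to\int\big[\tfrac12\ddot wI-w\|X_t\|^2+\kappa wI\big]dt .
\end{split}
\end{equation}
By \eqref{R}, read as a distribution in $t$, this limit is $\int w(R+\frac25H)\,dt$. Also, \eqref{D} and \eqref{R} give
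\begin{equation}\label{RD}
 \tfrac12\ddot I+2\kappa I-2E=R-2D-\tfrac85H .
\end{equation}
Substituting in \eqref{T}, the terms in $H$ cancel and \eqref{inf} follows.

Now let $X$ be a limit as in \eqref{gap}. It is Lipschitz in $t$, the convergence is uniform in $t$, and $H\le\liminf H^\epsilon$ by weak lower semicontinuity. For each fixed trial flow, \eqref{test} gives $\T\ge0$ in the limit. By \eqref{inf}, $\int w(R-\frac{14}{15}D)\,dt\ge0$ for all $w\ge0$. Passing to the limit in \eqref{virial} and using \eqref{RD} gives
\begin{equation}
 \int w\,(2D-R)\,dt=\tfrac85\lim\int w\,(H^\epsilon-H)\,dt\ge0 .
\end{equation}
Since $D$ is bounded, the two inequalities show that $R$ is a bounded function and prove \eqref{gap}.

We next consider the colliding streams. All integrals now refer to the half $0<m<N$, and we decrease $T_1$ so that $(B+1)T_1<N$. By \eqref{front} and monotonicity, the $X^\epsilon$ are uniformly bounded behind the front. Helly's theorem and the Lipschitz bound in $t$ then give a subsequence that converges in $L^2$, uniformly in time. Let $X$ be its limit, and put
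\begin{equation}
 Y=X-X^0,\qquad A(t)=\int mY\,dm .
\end{equation}
The function $Y$ vanishes for $m>Bt$. For $m<Bt$ we have $0\le X\le(B-U)t$. Hence $A$ and $I-I^0$ are continuous and are $O(t^3)$ as $t\to0$. The superscript $0$ denotes quantities computed from $X^0$.

Define $H_*$ by $\frac12\ddot I=2E-\frac85H_*$. The flow $X^0$ satisfies $X^0_{tt}=-p^0_m$, with $p^0=p_1$ at $m=0$ and $p^0=0$ at $m=N$. Its energy is $E-p_1Ut$, and its virial identity has the boundary term $p_1X^0(0,t)=-p_1Ut$. Subtracting the two virial identities gives
\begin{equation}\label{relvir}
 \tfrac12\frac{d^2}{dt^2}(I-I^0)=3p_1Ut-\tfrac85(H_*-H^0).
\end{equation}

Apply the limiting inequality $\T\ge0$ to a trial flow that is odd in $m$, with $\ttau$ equal to a constant $\tau_*$ on a neighborhood of $m\le Bt$. Integration by parts gives
\begin{equation}
 \int\langle X,(w\tX)_{tt}\rangle dt=\iint w\ttau p^0\,dm\,dt+\tau_*\!\int\ddot wA\,dt .
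\end{equation}
Let $\ttau$ tend to $X^0_m$ in the region $m>Bt$. There $e(\ttau)+\ttau p^0\to\frac75e(X^0_m)$, with dominated convergence. We obtain
\begin{equation}\label{Hbound}
 \tfrac75\int w\,(H_*-H^0)\,dt\le B\Lambda\int wt\,dt+\tau_*\!\int\ddot wA\,dt,
\end{equation}
where $\Lambda=e(\tau_*)+\tau_*p_1-\frac75e(1)$. Combine \eqref{relvir} with \eqref{Hbound} and let $w$ tend to $(T-t)_+$ on $t>0$, with $T<T_1$. The $O(t^3)$ bounds remove all contributions from $t=0$. At time $T$ we find
\begin{equation}\label{single}
\begin{split}
 3p_1UT^3\le{}&3\int_0^{BT}\big[X^2-(X^0)^2\big]dm\\
 &+\tfrac87\big[B\Lambda T^3+6\tau_*A\big].
\end{split}
\end{equation}

Since $X\ge0$, the right side of \eqref{single} increases with $X$. Suppose that, for some $s>0$,
\begin{equation}\label{chord}
 Y(m,T)\le s\,(BT-m),\qquad 0<m<BT .
\end{equation}
We may then replace $Y$ by this bound. With $P=sB^2$, the first term on the right of \eqref{single} becomes $T^3P[(1+s)B-3U]$, and $6A$ becomes $BPT^3$. Choose $\tau_*$ so that $-e'(\tau_*)=p_1+P$, and put $y=1+P/p_1$. Then $\Lambda+\tau_*P=\frac72p_1(y^{2/7}-1)$, and \eqref{single} reduces to
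\begin{equation}\label{master}
 3Uy\le B\big[(1+s)(y-1)+4(y^{2/7}-1)\big].
\end{equation}

If the density at time $T$ is nonincreasing behind the front, then $X$ is convex there, vanishes at $m=0$, and lies below its chord. This is \eqref{chord} with $s=U/B$, and \eqref{master} becomes \eqref{bulge}.

To obtain \eqref{order}, we use the inequalities
\begin{equation}\label{three}
 \frac{y+4y^{2/7}-5}{2y+1}<\frac{5(y-1)}{6y+1}<1-y^{-5/7},\quad y>1 .
\end{equation}
Each is equivalent to $y^{5/7}(y+6)/(6y+1)>1$. This function equals $1$ at $y=1$, and its logarithmic derivative is
\begin{equation}
 \frac{30(y-1)^2}{7y(y+6)(6y+1)}>0 .
\end{equation}
For $y=1+\frac75UB$, the middle term of \eqref{three} is $UB/(1+\frac65UB)$. Thus \eqref{bulge} implies $B^2>1+\frac65UB$, that is, $B>\Vh$. For the isentropic VSW, $U/V$ equals the last term of \eqref{three} at $y=1+\frac75UV$, which gives $V<\Vh$ in the same way. Finally, the arithmetic-geometric mean inequality gives
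\begin{equation}
 3y+73\ge(10.5\,y)^{2/7}(102.2)^{5/7}>52\,y^{2/7}.
\end{equation}
So the right side of \eqref{bulge} is less than $8/13$, and $B/(B-U)<13/5$.

For \eqref{speed}, take $B=V(\rho_0)$, $s=1-1/\rho_0$ and $c^2=e''(1/\rho_0)$. Strict convexity of the pressure in $\tau$ gives $c>V$. We claim that \eqref{chord} holds for small $T$, with no assumption on the profile. The same convexity gives the tangent inequality
\begin{equation}\label{tangent}
 \rho\,p(\rho)\ge(p_0+c^2/\rho_0)\rho-c^2,\qquad\rho\ge0 .
\end{equation}
Let $\theta\ge0$ be smooth, with compact support in the region $0<m<N-t$, $0<t<T_1$. Let $F=\int_0^m\theta\,dm'$, extended as an odd function of $m$. Apply \eqref{key} to $F+\eta w(t)m$, where $\eta>0$ and $w=1$ on the support of $\theta$. By \eqref{Qbound}, the gradient term has a nonnegative lower limit as $\epsilon\to0$. Use \eqref{tangent} and $\int\theta\,dz=-\langle X,\theta_m\rangle$, and then let $\eta\to0$. The result is
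\begin{equation}
 \iint XF_{tt}\ge\iint\big[(p_0+c^2/\rho_0)\theta+c^2X\theta_m\big],
\end{equation}
with integration over $m$ and $t$. In terms of $Z=\int_m^NY\,dm'$, this is the distributional inequality
\begin{equation}\label{wave}
 Z_{tt}-c^2Z_{mm}\ge(V^2-c^2)s .
\end{equation}

Put $W=Z-\frac12s(Vt-m)_+^2$, which vanishes for $m>Vt$. The difference of the two sides of \eqref{wave} is a nonnegative measure, and $W_{tt}-c^2W_{mm}$ is its restriction to $m\le Vt$. Hence $W_{tt}-c^2W_{mm}\ge0$. After mollification, $W_t-cW_m$ is nondecreasing in time along the lines $dm/dt=c$, and $W_t+cW_m$ is nondecreasing along the lines $dm/dt=-c$.

Start from a point behind the front at a time $T<(1-V/c)T_1$. Follow the first line forward in time and the second backward. Both reach the region where $W=0$ within $0<t<T_1$. At the starting point, therefore,
\begin{equation}
 W_t-cW_m\le0\le W_t+cW_m .
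\end{equation}
Thus $W_m\ge0$. Removing the mollification and using continuity in time gives \eqref{chord}.

In \eqref{master} we now have $y=p_0/p_1$ and $y^{2/7}=y(1-s)$, while \eqref{Delta} reads
\begin{equation}
 2\Delta=Vp_1\big[(6y+1)s-5(y-1)\big].
\end{equation}
This is positive by \eqref{three}. The bracket in \eqref{master} equals $3ys-2\Delta/(Vp_1)$, which proves \eqref{speed}.

It remains to give the extensions. Let $p=\rho^\gamma/\gamma$ with $1<\gamma<3$, and let the gradient energy be $\frac12\epsilon^2\int\rho^\alpha\rho_z^2dz$ with $\alpha\ge-1$. The case $\alpha=-1$ is gNLS, up to a rescaling of $\epsilon$. For $\alpha>-1$ we assume a smooth solution of positive density that decays fast enough for the integrations by parts. The dispersive stress is
\begin{equation}
 -\epsilon^2\big[\rho^{\alpha+1}\rho_{zz}+\tfrac12(\alpha-1)\rho^\alpha\rho_z^2\big].
\end{equation}
Its integral is $\alpha+3\ge2$ times the gradient energy, so $\frac12\ddot I\ge2E-2\kappa I-(3-\gamma)H$. The integrand of \eqref{Q} becomes
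\begin{equation}
 \tfrac12(\alpha+5)\theta\rho^{\alpha+1}\rho_z^2+\theta_m\rho^{\alpha+3}\rho_z .
\end{equation}
With $G=\int\rho^{\alpha+1}\rho_z^2dz$, the interpolation leading to \eqref{Qbound} bounds the integral of the second term by a constant times $G^\beta$, where $\beta=(\alpha+4)/(\alpha+3+\gamma)<1$. Hence $Q$ is again bounded below. Inequality \eqref{young} is replaced by $\gamma x^{\gamma-1}\le1+(\gamma-1)x^\gamma$. Replace $\frac25$ in \eqref{R} by $\gamma-1$, and the coefficients $\frac8{15}$, $\frac7{15}$ in \eqref{T} by $(3-\gamma)/3$, $\gamma/3$. The same steps then give \eqref{test}, with new constants, and $R\ge\frac{2\gamma}{3}D$ in the limit.

Finally, return to the UFG and add heat and viscosity. Suppose that a smooth decaying flow has the additional stress $\frac25q+\Sigma$, with $q\ge0$ and $\Sigma$ the viscous stress, and that it conserves a total energy $E$ that includes $\int q\,dz$. The right side of \eqref{virial} gains $\int(\Sigma-\frac85q)\,dz$, and $p$ in \eqref{key} becomes $p+\frac25q+\Sigma$. Dropping the nonnegative heat term in \eqref{key} gives, for unblurred data,
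\begin{equation}
\begin{split}
 \tfrac{56}{75}\iint wq\,dz\,dt\ge{}&-\T-C_1\epsilon^2\\
 &+\tfrac1{15}\iint w\,(8\rho\ttau+7)\Sigma\,dz\,dt .
\end{split}
\end{equation}
When the last two terms are small, a negative measured value of $\T$ is therefore a lower bound on the heat in the cloud.

\end{document}
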